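# Counting entangled pairs: a topological order parameter for amplifying walks of light

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that the topological invariant of a quantum walk with parametric amplifiers can be read exactly from the entanglement of its output light. The order parameter is the number of modes that violate the partial-transpose criterion between two overlapping regions. For a walk that amplifies all its bands, this number equals the size of the overlap plus the winding number in one dimension, or plus the Chern number in two. The equality holds after an explicit, finite number of steps. It needs no edge and no translation invariance, and it survives loss, thermal noise and time-dependent pump errors within an explicit margin. Every gapped passive walk can be turned into an amplifying walk of this kind. For the split-step walk with SU(1,1) coins I also obtain the critical gain, a quantized growth rate of the logarithmic negativity, and the phase diagram for ergodic gain disorder without any spectral gap.

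*Keywords:* Topological phases, quantum walks, parametric amplification, Gaussian entanglement, index theory.

## I. INTRODUCTION

### A. *Topological phases and entanglement*

Topological phases have no local order parameter, so it is natural to look for them in entanglement. For fermions and spins this works well. Invariants appear in the entanglement spectrum [1], in the operator entanglement of cellular automata [2], and in the network entanglement of Chern insulators [3].

For Gaussian light the known general results are negative. Short-range correlated pure Gaussian states of bosons can all be deformed into the vacuum [4]. The many-body polarization of bosonic Gaussian states has no winding [5]. Stable, gapped quadratic bosonic Hamiltonians have no symmetry-protected phases [6].

### B. *Quantum walks with gain*

Discrete-time quantum walks realize many single-particle topological phases [7]. Puentes [8] proposed replacing their passive coins by parametric amplifiers. That proposal asks whether an entanglement measure can then act as a non-local order parameter in one and two dimensions. It also asks whether there is a critical gain, and whether the entanglement is protected against noise.

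Later work has clarified parts of this picture. Amplifying coins build up multimode entanglement [9]. Topological edge modes can be selectively amplified [10] and entangled with each other [11]. Instabilities govern the growth of entanglement, although loss can keep it bounded [12]. Most recently, the non-Hermitian winding number of a driven chain was shown to produce long-range correlations [13,14], while the entanglement was found to remain local [14]. To my knowledge, none of these works gives an entanglement measure that equals a topological invariant.

Here I construct such a measure and prove that it is quantized. This does not contradict Refs. [4–6]. The protection comes from a gap in the partially transposed spectrum, and that gap closes when the state is deformed into the vacuum.

### C. *Parametric amplification and* SU(1,1) *symmetry*

Each site of $\mathbb Z^d$ carries $m$ signal modes $a$ and $m$ idler modes $b$. Let $\mathcal H=\ell^2(\mathbb Z^d)\otimes\mathbb C^m$. The vector $\xi=(a,b^\dagger)$ is indexed by $\mathcal H\oplus\mathcal H$ and satisfies $[\xi_j,\xi_k^\dagger]=J_{jk}$, with $J=\mathrm{diag}(1,-1)$. An amplifier acts on it by

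$$R(\chi)=\begin{pmatrix}\cosh\chi&\sinh\chi\\ \sinh\chi&\cosh\chi\end{pmatrix}=e^{\chi\sigma_x}. \tag{1}$$

Up to a choice of phases this is the coin of Ref. [8], where one off-diagonal sign must be reversed for the matrix to lie in SU(1,1).

I consider Gaussian states with $\langle\xi_j\xi_k\rangle=0$, after subtracting any coherent amplitude. They are specified by $V_{jk}=\langle\xi_j\xi_k^\dagger+\xi_k^\dagger\xi_j\rangle$, and the vacuum has $V=1$. One step of the walk is

$$V_t=F_tV_{t-1}F_t^\dagger+Y_t . \tag{2}$$

The bounded operator $F_t$ contains the shifts, coins, amplifiers and attenuation, and $Y_t\ge0$ is the added noise. A step is *lossless* if $Y=0$ and $FJF^\dagger=F^\dagger JF=J$.

I call an operator *local* if it is a norm limit of bounded finite-range operators. I write $1_X$ for the projection onto the sites in $X$, and $A(w)=\langle w,Aw\rangle$ for quadratic forms.

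### D. *Counting entangled modes*

A *detection scheme* is a family of mutually orthogonal single-site vectors $e_j\in\mathcal H\oplus\mathcal H$ with $\langle e_j,Je_k\rangle=\pm\delta_{jk}$. For the upper sign, $e_j^\dagger\xi$ is an annihilation operator, and that mode goes to Alice. For the lower sign it is a creation operator, and the mode goes to Bob. Everything else is discarded.

The detected state has covariance $V'_{jk}=\langle e_j,Ve_k\rangle$. Partial transposition exchanges Bob's creation and annihilation operators. The result has no anomalous moments and is diagonalized by a passive transformation. Its symplectic eigenvalues are therefore the ordinary eigenvalues $\lambda_j$ of $V'$. Define

$$n=\#\{j:\lambda_j<1\},\qquad \mathcal E=\sum_{\lambda_j<1}\ln(1/\lambda_j). \tag{3}$$

Here $\mathcal E$ is the logarithmic negativity, and $n$ counts independent violations of the Einstein–Podolsky–Rosen separability inequality [15]. I call $n$ the number of entangled pairs. By the min–max principle, it is the limit of the counts in growing finite windows.

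The integer $n$ is itself an entanglement measure in the following sense. It is additive. Also, a phase-insensitive Gaussian channel acting separately on the two parties sends $V'-1$ to $F(V'-1)F^\dagger+(FF^\dagger+Y-1)$. Complete positivity makes the last term nonnegative, so $n$ cannot increase.

## II. RESULTS

### A. *Amplifying walks and their invariants*

Let $U$ be a local unitary on $\mathcal H$, which specifies how idlers are paired with signals. For $\alpha>1$ put

$$\Sigma=\begin{pmatrix}0&U\\U^\dagger&0\end{pmatrix},\qquad \Pi_\pm=\frac{1\pm\Sigma}{2},\qquad Q=\alpha\Pi_+-\Pi_- .$$

I call the walk *amplifying, with pairing $U$ and level $\kappa\in(0,1]$*, if there is $\delta\in(0,1)$ such that at every step

$$F_tQF_t^\dagger\ \ge\ Q+Y_t/\kappa+\delta,\qquad \Pi_+F_t\Pi_+\ \text{is invertible on }\operatorname{ran}\Pi_+ . \tag{4}$$

Roughly, the combinations $\Pi_+$ are amplified, and the combinations $\Pi_-$ are squeezed faster than noise refills them. The steps may vary in space and time and need not commute with $\Sigma$. Equation (4) is a noisy version of the monotone quadratic forms of hyperbolic dynamics [16].

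The invariants are the standard Fredholm indices, with $\operatorname{ind}=\dim\ker-\dim\operatorname{coker}$. In one dimension, let $\Theta=1_{x>0}$ and

$$\nu=\operatorname{ind}\big(\Theta U\Theta|_{\operatorname{ran}\Theta}\big). \tag{5}$$

This is Kitaev's flow of $U$ up to orientation [17]. For a periodic walk it is the winding number of $\det U(k)$.

In two dimensions, suppose that $U=U^\dagger$ and write $U=2P-1$. Let $u_0=e^{i\vartheta(x)}$, where $\vartheta$ is the polar angle about $(\frac12,\frac12)$. The Chern number is [18]

$$\mathrm{Ch}=\operatorname{ind}\big(Pu_0P|_{\operatorname{ran}P}\big). \tag{6}$$

Both indices exist because local operators commute with $\Theta$, respectively $u_0$, up to compact operators.

### B. *Detection: half-lines and quadrants*

In one dimension, Alice takes the signal modes at $x\le\ell$ and Bob takes the idler modes at $x>0$. The regions overlap in $\ell\ge0$ sites.

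In two dimensions, choose a finite set $\Omega$ of sites. Inside $\Omega$, Alice takes the signals and Bob the idlers. Outside $\Omega$, each signal–idler pair passes through one more on-site amplifier, and only the output

$$2^{1/4}\big[\cos(\varphi/2)\,a-i\sin(\varphi/2)\,b^\dagger\big] \tag{7}$$

is kept. Here $\varphi(x)\in\{\pm\pi/4,\pm3\pi/4\}$ is the direction of the bisector of the quadrant that contains $x$. The operator (7) has commutator $\sqrt2\cos\varphi=\pm1$ with its adjoint. Thus Alice receives the right half-plane and Bob the left.

**Theorem 1.** *Let the walk be amplifying, and let the input satisfy $v^{-1}\le V_0\le v$. In one dimension take $\kappa=1$. In two dimensions take $\kappa=1/\sqrt2$, $U=U^\dagger$ and $\alpha\ge6$. For every sufficiently large overlap there is $\tau>0$ with the following property. As soon as*

$$\lambda_-(t)=1-\delta+\frac v\kappa(1-\delta)^t<1<\lambda_+(t)=\frac{\tau^2}{v}\Big(1+\frac\delta\alpha\Big)^t, \tag{8}$$

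*the number of entangled pairs is exactly*

$$\boxed{\,n=m\ell+\nu\quad(d=1),\qquad\quad n=m|\Omega|+\mathrm{Ch}\quad(d=2).\,} \tag{9}$$

*These $n$ eigenvalues of $V'$ are at most $\lambda_-(t)$, and the rest of the spectrum is at least $\lambda_+(t)$. If all $Y_t=0$, the $n$ eigenvalues are at most $v(1-\delta)^t/\kappa$. The required overlap and $\tau$ depend only on $U$, $\alpha$ and the detection scheme.*

In one dimension, "sufficiently large" means $\|1_{x>\ell}U1_{x\le0}\|<(\alpha-1)/(\alpha+1)$. Condition (8) is met after a number of steps of order $(\alpha/\delta)\ln[2v/(\tau\delta)]$.

Equation (9) has the form of an area law with a topological correction, and both terms are exact integers. The cut can be placed anywhere in the bulk after the light has been produced.

### C. *Which walks are amplifying*

**Proposition 2.**

*(a) Let $F$ be local and lossless, with no spectrum on the unit circle. There is a local unitary $U$ such that, for every large $\alpha$, some power $F^r$ satisfies (4) with $\delta=\frac12$. If $F$ commutes with $\sigma_x$, then $U=U^\dagger$.*

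*(b) Condition (4) persists, with $\delta/2$ in place of $\delta$, under any change of the steps such that $\|F_t'-F_t\|\le\zeta$ and*

$$\alpha\zeta(2\|F_t\|+\zeta)+\|Y'_t-Y_t\|/\kappa\le\delta/2 .$$

*(c) Let $W=e^{-iH}$ be a finite-range passive walk on $\mathcal H$ with $|\sin H|\ge\Delta>0$. Put $D_\pm=\mathrm{diag}(\pm iW^{\pm1},1)$. For $0<\chi\le\Delta/30$, the step*

$$F=D_+R(\chi)D_+^{-1}\,D_-R(\chi)D_-^{-1} \tag{10}$$

*satisfies (4) with $U=\operatorname{sign}(\sin H)$, $\alpha=6$ and $\delta=2\chi\Delta$.*

In part (a), the steps left over after grouping into blocks of $r$ are absorbed into $V_0$. The topology of operators of this type is studied in Ref. [19].

Part (b) covers site-dependent loss, thermal noise, and amplitude and phase errors of the pumps that change at every step. No symmetry has to be preserved.

Part (c) applies to the gapped walks of Ref. [7], with or without disorder. In two dimensions, Eq. (9) then gives the Chern number of the quasi-energies in $(0,\pi)$. For chiral walks in one dimension, a polarization-resolved scheme gives their winding number (Sec. III B).

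### D. *Split steps: critical gain and strong disorder*

Take $d=m=1$, and let $T_\uparrow$ shift the signal one site to the right. Consider

$$F=R(\chi_1/2)\,T_\uparrow^{-1}R(\chi_2)\,T_\uparrow\,R(\chi_1/2). \tag{11}$$

The gain $\chi_1(x)$ couples $a_x$ to $b_x^\dagger$, and $\chi_2(x)$ couples $a_{x-1}$ to $b_x^\dagger$. With SU(2) coins, Eq. (11) is unitarily equivalent to the split-step walk of Refs. [7,8], with the coin angles shifted by $\pm\pi$.

**Corollary 3.** *Let $\chi_1\ne\chi_2$ be positive constants. Put $\gamma=|\chi_1-\chi_2|$ and $G=e^{2\gamma}$. Then $\nu=1$ if $\chi_2>\chi_1$, and $\nu=0$ otherwise. For vacuum input and every $\ell\ge0$:*

*(a) Without loss,*

$$\lim_{t\to\infty}\frac{\mathcal E(t)}{2\gamma t}=\ell+\nu . \tag{12}$$

*(b) Let each step be followed by transmissivity $\eta$ and thermal noise $\bar n$. Then $n=\ell+\nu$ for all large $t$, provided that*

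$$G>G_c=1/\eta,\qquad (1-\eta)(2\bar n+1)<1-\eta/G . \tag{13}$$

*For $G<G_c$, the bottom of the essential spectrum of $V'$ stays bounded in time.*

For pure loss the second inequality in (13) is automatic. With $\ell=0$ the two regions are disjoint. Above the critical gain they then share exactly one entangled pair in the topological phase, and none in the trivial phase.

The count remains quantized when disorder removes the gap.

**Theorem 4.** *Let $(\chi_1(x),\chi_2(x))$ be a stationary ergodic sequence of bounded positive gains, with $\mathbb E|\ln\chi_j|<\infty$ and*

$$\mu=\mathbb E\ln\tanh(\chi_2/2)-\mathbb E\ln\tanh(\chi_1/2)\ne0 . \tag{14}$$

*Put $\nu=1$ if $\mu>0$ and $\nu=0$ if $\mu<0$. For the lossless walk (11) with vacuum input, the following holds almost surely for all large $\ell$. As $t\to\infty$, exactly $\ell+\nu$ eigenvalues of $V'$ tend to zero, and the bottom of the remaining spectrum has lower limit at least one.*

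Counting the eigenvalues below any fixed threshold in $(0,1)$ therefore gives $\ell+\nu$ at late times. Equation (14) is the analogue for amplifiers of the known criterion for disordered chiral chains [20].

## III. METHODS

### A. *Quiet and loud modes*

Let $\mathcal L$ be the closed span of the detection vectors. Assume $\|e_j\|^2\le1/\kappa$. Since also $\|e_j\|^2\ge1$, a vector $w=\sum_jc_je_j$ satisfies

$$\|c\|^2\le\|w\|^2\le\|c\|^2/\kappa,\qquad V'(c)=V(w). \tag{15}$$

Let $\varepsilon$ be the norm of the compression of $\Sigma$ to $\mathcal L^\perp$, and let $\rho=(\alpha-1)/(\alpha+1)$.

**Lemma 5.** *Assume (4) and $\varepsilon<\rho$. Then $\Pi_+$ maps $\mathcal L$ onto $\operatorname{ran}\Pi_+$. If its kernel in $\mathcal L$ has finite dimension $n_0$, the spectral conclusions of Theorem 1 hold with $n=n_0$ and $\tau=(\rho-\varepsilon)/2$.*

*Proof.* Fix $t\geq1$. Propagate test vectors backwards by $w_t=w$ and $w_{s-1}=F_s^\dagger w_s$. Equations (2) and (4) give

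$$V_t(w)=V_0(w_0)+\sum_{s=1}^tY_s(w_s), \tag{16}$$

$$Q(w_{s-1})\ge Q(w_s)+Y_s(w_s)/\kappa+\delta\|w_s\|^2 . \tag{17}$$

*Step 1: the quiet subspace.* Call a subspace admissible if it is the graph of a bounded map $Z:\operatorname{ran}\Pi_+\to\operatorname{ran}\Pi_-$ and $Q\ge0$ on it. For $0\le\lambda\le1$ and $y\in\operatorname{ran}\Pi_+$, the vector $w=y+\lambda Zy$ has $Q(w)\ge0$. Hence

$$\alpha\|\Pi_+F_s^\dagger w\|^2\ge Q(F_s^\dagger w)\ge\delta\|y\|^2 .$$

So $\Pi_+F_s^\dagger(1+\lambda Z)$ is bounded below uniformly in $\lambda$. It is invertible at $\lambda=0$, and therefore at $\lambda=1$ by the method of continuity. Thus $F_s^\dagger$ maps admissible subspaces to admissible subspaces.

Starting from $\operatorname{ran}\Pi_+$ and iterating shows that $\mathcal A:y\mapsto\Pi_+y_0$ is invertible on $\operatorname{ran}\Pi_+$. Define

$$\mathcal S=\{w:\Pi_+w_0=0\},\qquad \Lambda w=\mathcal A^{-1}\Pi_+w_0 .$$

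Then $\Lambda$ is the projection onto $\operatorname{ran}\Pi_+$ along $\mathcal S$. It has the form $\Lambda=\Pi_+-X\Pi_-$, and $\mathcal S$ is the graph of $X:\operatorname{ran}\Pi_-\to\operatorname{ran}\Pi_+$.

*Step 2: the variance on $\mathcal S$.* For $w\in\mathcal S$ we have $Q(w_0)=-\|w_0\|^2$. By (17), all $Q(w_s)$ are nonpositive. In particular $Q\le0$ on $\mathcal S$, so $\|X\|\le\alpha^{-1/2}$.

Since $-Q\le1$, Eq. (17) also gives $-Q(w_{s-1})\le(1-\delta)[-Q(w_s)]$. Hence $\|w_0\|^2\le(1-\delta)^t\|w\|^2$. Summing (17) over $s$ gives

$$\sum_sY_s(w_s)/\kappa\le-Q(w)-\delta\|w\|^2\le(1-\delta)\|w\|^2 .$$

By (15) and (16), $V'(c)\le\lambda_-(t)\|c\|^2$ on $\mathcal L\cap\mathcal S$. The term $1-\delta$ in $\lambda_-$ is absent if all $Y_s=0$.

*Step 3: the variance away from $\mathcal S$.* For any $w$ put $y=\Lambda w$, so that $\Pi_+y_0=\Pi_+w_0$. Since $Q\le\alpha$, Eq. (17) gives

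$$\alpha\|\Pi_+y_0\|^2\ge Q(y_0)\ge(1+\delta/\alpha)^t\,\alpha\|y\|^2 .$$

Therefore

$$V_t(w)\ge v^{-1}(1+\delta/\alpha)^t\,\|\Lambda w\|^2 . \tag{18}$$

*Step 4: counting.* Let $0\le\lambda\le1$ and $y\in\operatorname{ran}\Pi_+$, and put $z=y-\lambda X^\dagger y$. The bound on $X$ gives $\Sigma(z)\ge\rho\|z\|^2$. Write $z=z_1+z_2$ with $z_1\in\mathcal L$ and $z_2\in\mathcal L^\perp$. Then

$$(\rho-\varepsilon)\|z\|^2\le\Sigma(z)-\Sigma(z_2)\le2\|z_1\|\,\|z\| ,$$

so $\|z_1\|\ge\tau\|y\|$.

The map $y\mapsto z_1$ is the adjoint of $(\Pi_+-\lambda X\Pi_-)|_{\mathcal L}$. The latter operator is therefore onto for every $\lambda$, and it is bounded below by $\tau$ on the orthogonal complement of its kernel. The kernel dimension is constant along a norm-continuous path of surjections, by stability of the index [21]. Comparing $\lambda=0$ with $\lambda=1$ gives $\dim(\mathcal L\cap\mathcal S)=n_0$.

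On this subspace Step 2 applies. On its orthogonal complement in $\mathcal L$, Eqs. (15) and (18) give $V'(c)\ge\lambda_+(t)\|c\|^2$. The min–max principle completes the proof. ∎

### B. *Detection schemes*

To prove Theorem 1, it remains to bound $\varepsilon$ and to compute $n_0$. The projection $\Pi_+$ can be identified, up to a constant factor, with $(f,f')\mapsto f+Uf'$. Because this map is onto when restricted to $\mathcal L$, the number $n_0$ is its index.

- **Half-lines.** Here $\mathcal L=\operatorname{ran}1_{x\le\ell}\oplus\operatorname{ran}1_{x>0}$, so $\varepsilon=\|1_{x>\ell}U1_{x\le0}\|$. This tends to zero as $\ell\to\infty$, because $\Theta U(1-\Theta)$ is compact. Eliminating $f$ shows that $n_0$ is the index of $1_{x>\ell}U$ as a map from $\operatorname{ran}1_{x>0}$ to $\operatorname{ran}1_{x>\ell}$. This map is $\Theta U\Theta$ followed by the removal of $\ell$ sites. Hence $n_0=m\ell+\nu$.

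- **Quadrants.** Let $g=e^{i\varphi/2}$ and $u=g^2$. Outside $\Omega$, the space $\mathcal L$ consists of the vectors $(\cos\frac\varphi2\,f,\ i\sin\frac\varphi2\,f)$, and the detection vectors have $\|e_j\|^2=\sqrt2$. The space $\mathcal L^\perp$ consists of $z=(\sin\frac\varphi2\,f,\ -i\cos\frac\varphi2\,f)$ with $f$ supported outside $\Omega$. For these vectors $\|z\|=\|f\|$ and

  $$\Sigma(z)=\tfrac12\langle f,(g^\dagger Ug-gUg^\dagger)f\rangle=\langle gf,(P-uPu^\dagger)\,gf\rangle . \tag{19}$$

  Write $u=e^{i\beta}u_0$, where $|\beta(x)|\le\pi/4$. Up to a compact operator, $P-uPu^\dagger$ equals $P-e^{i\beta}Pe^{-i\beta}$. The norm of the latter is the larger of the norms of the two off-diagonal blocks of $e^{i\beta}$ with respect to $P$. Subtracting a constant does not change those blocks, so this norm is at most $\|e^{i\beta}-1/\sqrt2\|\le1/\sqrt2$. The compact part, compressed to the complement of $\Omega$, tends to zero as $\Omega$ grows. Thus $\varepsilon<5/7\le\rho$ for all large $\Omega$.

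  For $\Omega=\emptyset$, the map whose index we need is

  $$f\mapsto\big(\cos\tfrac\varphi2+iU\sin\tfrac\varphi2\big)f=(Pu+1-P)\,g^\dagger f .$$

  The operator $Pu+1-P$ is block triangular, so its index is that of $PuP$. Now $Pu_0P$ is unitary on $\operatorname{ran}P$ up to compact operators, and $\|u-u_0\|\le2\sin(\pi/8)<1$. The segment from $Pu_0P$ to $PuP$ therefore consists of Fredholm operators, and the index is $\mathrm{Ch}$. Including $\Omega$ adds $m|\Omega|$ dimensions to $\mathcal L$. Hence $n_0=m|\Omega|+\mathrm{Ch}$.

This proves Theorem 1. ∎

Lemma 5 also covers chiral walks. Suppose that $\Gamma W\Gamma=W^\dagger$ for an on-site involution $\Gamma$ whose spectral projections $\Gamma_\pm$ have rank $m/2$ per site. Then $U=\operatorname{sign}(\sin H)$ anticommutes with $\Gamma$. Take

$$\mathcal L=\operatorname{ran}(\Gamma_-+\Gamma_+1_{x\le\ell})\oplus\operatorname{ran}(\Gamma_-1_{x>0}).$$

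The half-line calculation applies to the block $\Gamma_+U\Gamma_-$. It gives $n=m\ell/2+\operatorname{ind}(\Theta\Gamma_+U\Gamma_-\Theta)$. The last term is the chiral winding number of $W$ in the chosen time frame [22].

### C. *Construction of the networks*

*Proof of Proposition 2(a).* Let $\mathcal S$ and $\mathcal U$ be the spectral subspaces of $F^\dagger$ inside and outside the unit circle. The form $\langle w,Jw'\rangle$ is invariant under $F^\dagger$. Vectors in $\mathcal S$ decay under positive powers and vectors in $\mathcal U$ under negative powers, so the form vanishes on each subspace. In particular $J\mathcal S\subset\mathcal S^\perp$.

Conversely, let $w\perp\mathcal S$ and decompose $Jw$ along $\mathcal S\oplus\mathcal U$. Its $\mathcal U$ component is $J$-orthogonal to both subspaces, and so it vanishes. Thus $\mathcal S^\perp=J\mathcal S$.

It follows that the reflection $\Sigma$ equal to $-1$ on $\mathcal S$ and $+1$ on $\mathcal S^\perp$ anticommutes with $J$. It therefore has the form of Sec. II A, with $U$ unitary. Local operators form a unital $C^*$-algebra. This algebra contains the Riesz projection onto $\mathcal S$, and hence the orthogonal projection with the same range. So $U$ is local. If $F$ commutes with $\sigma_x$, then so does $\Sigma$, which means $U=U^\dagger$.

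The complement $\mathcal U$ is the graph of a bounded map $Z:\operatorname{ran}\Pi_+\to\operatorname{ran}\Pi_-$. Decompose $(F^\dagger)^rw=y+y'$ with $y\in\mathcal U$ and $y'\in\mathcal S$. The spectral splitting gives $\|\Pi_+y\|\ge M_r\|\Pi_+w\|$ and $\|y'\|\le M_r^{-1}\|w\|$, with $M_r\to\infty$. For $\alpha>2\|Z\|^2$ and large $r$,

$$Q(y+y')\ge(\alpha-2\|Z\|^2)\|\Pi_+y\|^2-2\|y'\|^2\ge(\alpha+1)\|\Pi_+w\|^2-\tfrac12\|w\|^2 .$$

The right side equals $Q(w)+\frac12\|w\|^2$. Finally, $\Pi_+(F^\dagger)^r\Pi_+$ is the map induced on the quotient by $\mathcal S$, so it is invertible.

*Proof of (b).* The inequality follows from $\|Q\|=\alpha$. Along the segment from $F_t$ to $F'_t$, the block $\Pi_+F^\dagger\Pi_+$ stays bounded below, as in Step 1. It therefore stays invertible.

*Proof of (c).* Write $F=e^{\chi K_+}e^{\chi K_-}$ with $K_\pm=D_\pm\sigma_xD_\pm^{-1}$. These generators are Hermitian, have norm one, and satisfy

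$$K_++K_-=2\sigma_x\otimes\sin H=2|\sin H|\,\Sigma .$$

The first-order term of $FQF^\dagger-Q$ is $4\chi|\sin H|(\alpha\Pi_++\Pi_-)\ge4\chi\Delta$. Expanding the four exponentials bounds the norm of the remainder by

$$6(e^{4\chi}-1-4\chi)\le60\chi^2\le2\chi\Delta .$$

The block $\Pi_+F\Pi_+$ is invertible because $\|F-1\|<1$. ∎

### D. *The disordered split-step walk*

I now prove Theorem 4. The step (11) is $F=F_{1/2}^\dagger F_{1/2}$, where $F_{1/2}=T_\uparrow^{-1}R(\chi_2/2)T_\uparrow R(\chi_1/2)$. Thus $F=e^K$ with $K$ Hermitian, and $V_t=e^{2tK}$. Since $JFJ=F^{-1}$, the operator $K$ is off-diagonal.

Let $(A,B)$ be the first block row of $F_{1/2}$. Explicitly,

$$(Bf)_x=\cosh\tfrac{\chi_2(x+1)}2\sinh\tfrac{\chi_1(x)}2\,f_x+\sinh\tfrac{\chi_2(x+1)}2\cosh\tfrac{\chi_1(x+1)}2\,f_{x+1}.$$

Because $F_{1/2}$ is lossless, $A$ is invertible and $AA^\dagger=1+BB^\dagger$. For the same reason, the upper right block of $F$ is $2A^\dagger B$ and its lower right block is $1+2B^\dagger B$. These are the corresponding blocks of $\sinh K$ and $\cosh K$. For $\beta>0$ define

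$$\theta_\beta(\omega)=\frac{\sinh(\omega/2)}{\sqrt{\sinh^2(\omega/2)+\beta^2}} .$$

The operator $\theta_\beta(K)$ is off-diagonal, with upper right block

$$O\,B(B^\dagger B+\beta^2)^{-1/2},\qquad O=A^\dagger(AA^\dagger)^{-1/2}. \tag{20}$$

The unitary $O$ is local. It has index zero in the sense of (5), because scaling the gains to zero deforms it into the identity.

*Step 1: removing a weak bond.* The operator $h=\left(\begin{smallmatrix}0&B\\B^\dagger&0\end{smallmatrix}\right)$ is a nearest-neighbour hopping operator on the chain $\dots,b_0,a_0,b_1,a_1,\dots$. The mean logarithm of the hoppings $a_x$–$b_{x+1}$ exceeds that of the hoppings $b_x$–$a_x$ by $\mu$. Call the type with the smaller mean weak.

Let $h_0$, with block $B_0$, be obtained by deleting one weak bond. This is $b_0$–$a_0$ if $\mu>0$, and $a_0$–$b_1$ if $\mu<0$. Relabel the chain so that the deleted bond joins sites $0$ and $1$, and let $p_j>0$ be the hopping between $j$ and $j+1$. Put

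$$\psi_2=1/p_1,\qquad\psi_{j+2}=-(p_j/p_{j+1})\,\psi_j\quad(j=2,4,\dots),$$

with all other entries zero. By the ergodic theorem, $\psi$ decays exponentially almost surely. It satisfies $h\psi=h_0\psi=|1\rangle$. The mirror construction gives a square-summable preimage of $|0\rangle$.

This has two consequences. First, a vector in the kernel of $h$ or $h_0$ vanishes at sites $0$ and $1$, and then everywhere by recursion. Hence $B$ and $B_0$ have unitary polar factors $U_B$ and $U_0$, and $K$ has trivial kernel. Second, the resolvents of $h$ and $h_0$ at $iy$, applied to $|0\rangle$ or $|1\rangle$, are bounded uniformly in real $y\neq0$.

By the resolvent identity, $(h-iy)^{-1}-(h_0-iy)^{-1}$ has rank at most two and norm at most $C\min(1,y^{-2})$. Now use

$$h(h^2+\beta^2)^{-1/2}=\frac2\pi\int_0^\infty\operatorname{Re}\Big(h-i\sqrt{\beta^2+y^2}\Big)^{-1}dy ,$$

where Re denotes the Hermitian part. By dominated convergence, as $\beta\to0$,

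$$B(B^\dagger B+\beta^2)^{-1/2}-B_0(B_0^\dagger B_0+\beta^2)^{-1/2}\ \longrightarrow\ U_B-U_0 \tag{21}$$

in norm, and the limit is compact.

*Step 2: the index.* By (20), $\Sigma=\operatorname{sign}K$ has pairing $U=OU_B$. The unitary $U_0$ maps the idlers at $x>0$ onto the signals at $x\ge x_0$, where $x_0=0$ if $\mu>0$ and $x_0=1$ if $\mu<0$. Hence $[U,\Theta]$ is compact, and the index (5) is the $\nu$ of the theorem.

Take $\ell$ so large that $\|1_{x>\ell}U1_{x\le0}\|<1$. Then $1_{x>\ell}U\Theta$ maps onto $\operatorname{ran}1_{x>\ell}$. By the half-line calculation, $\mathcal N=\mathcal L\cap\operatorname{ran}\Pi_-$ has dimension $\ell+\nu$.

The compression $\Sigma_{\mathcal L}$ of $\Sigma$ to $\mathcal L$ is compact, and $\mathcal N$ is its eigenspace for the eigenvalue $-1$. So $\Sigma_{\mathcal L}\ge-\varepsilon'$ on $\mathcal L\ominus\mathcal N$, for some $\varepsilon'\in[0,1)$.

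The compression of $\theta_\beta(K)$ to $\mathcal L$ converges to $\Sigma_{\mathcal L}$ in norm as $\beta\to0$. Indeed, by (20) and (21) it suffices to consider

$$1_{x\le\ell}\,O\,1_{x\ge x_0}\;B_0(B_0^\dagger B_0+\beta^2)^{-1/2}\,\Theta .$$

The factor $1_{x\le\ell}O1_{x\ge x_0}$ is compact, and the adjoint of the remaining factor converges strongly.

*Step 3: the spectrum.* For $w\in\mathcal N$ we have $V_t(w)=\langle w,e^{-2t|K|}w\rangle\to0$. Thus $\ell+\nu$ eigenvalues tend to zero.

For the others, fix $M\ge2$ with $M(1-\varepsilon')\ge1$, and put $\beta=M/4t$. With $s=2t|\omega|$, define

$$e_t(\omega)=\min\big\{e^{s}-1-M|\theta_\beta(\omega)|,\ \ e^{-s}-1+M|\theta_\beta(\omega)|\big\}.$$

By construction,

$$V_t-1\ge e_t(K)+M\theta_\beta(K). \tag{22}$$

We have $M|\theta_\beta|=s'/\sqrt{1+s'^2/M^2}$, where $s'=4t\sinh(s/4t)$ lies between $s$ and $\sinh s$. Therefore

$$1-e^{-s}\le\frac{s}{1+s/2}\le M|\theta_\beta|\le\sinh s\le e^s-1 ,$$

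and $0\le e_t\le M$. Also $e_t(\omega)\to M-1$ for $\omega\ne0$, so $e_t(K)\to M-1$ strongly.

Take any sequence of unit vectors $w^{(t)}\in\mathcal L\ominus\mathcal N$, and pass to a subsequence with weak limit $w$. Then $e_t(K)^{1/2}w^{(t)}$ converges weakly to $\sqrt{M-1}\,w$. By Step 2, $\theta_\beta(K)(w^{(t)})\to\Sigma(w)$. Equation (22) now gives

$$\liminf\,(V_t-1)(w^{(t)})\ge(M-1-M\varepsilon')\|w\|^2\ge0 .$$

The min–max principle completes the proof. ∎

### E. *The uniform split-step walk*

I finally prove Corollary 3. For constant gains, $F=e^{|K|\Sigma}$, and $|K|$ is multiplication by $\gamma(k)$, where

$$\cosh\gamma(k)=\cosh\chi_1\cosh\chi_2+\sinh\chi_1\sinh\chi_2\cos k .$$

The minimum of $\gamma(k)$ is $\gamma>0$, so $U$ is local. The index was found in Sec. III D.

Coburn's lemma states that a nonzero scalar Toeplitz operator has trivial kernel or trivial cokernel [23]. Since $\nu\ge0$, the operator $\Theta U\Theta$ is onto. This is equivalent to $\|\Theta U(1-\Theta)\|<1$. Hence $\varepsilon<\rho$ for every $\ell\ge0$ once $\alpha$ is large.

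For part (b), the step is $\sqrt\eta\,F$ and the noise is $Y=(1-\eta)(2\bar n+1)$. Condition (4) reduces to

$$\alpha(\eta G-1)\ge Y+\delta,\qquad 1-\eta/G\ge Y+\delta .$$

Under (13), both inequalities hold for large $\alpha$ and small $\delta$, and Lemma 5 applies. If instead $\eta G<1$, the signal variance at $k=\pi$ stays bounded in time. At each $t$, Alice's half-line contains infinitely many orthogonal wave packets whose variances approach this value. This bounds the bottom of the essential spectrum of $V'$.

For part (a), the same conditions hold with $\eta=1$, so $n=\ell+\nu$ for large $t$. Moreover,

$$V_t(w)=\|e^{t|K|}\Pi_+w\|^2+\|e^{-t|K|}\Pi_-w\|^2 .$$

Restricting to $\mathcal N$ shows that the $n$ eigenvalues are at most $e^{-2\gamma t}$.

For the reverse bound, write $w=w'+w''$ with $w'\in\mathcal N$ and $w''\in\mathcal L\ominus\mathcal N$. Then

$$V_t(w)^{1/2}\ge\tau\|w''\|,\qquad V_t(w)^{1/2}\ge\|e^{-t|K|}w'\|-\|w''\| .$$

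The idler part of a nonzero $w'$ is nonzero and supported on a half-line. By the F. and M. Riesz theorem, its Fourier transform is nonzero almost everywhere [23]. Since $\mathcal N$ is finite-dimensional, every $\gamma'>\gamma$ admits $C>0$ with $\|e^{-t|K|}w'\|\ge Ce^{-\gamma't}\|w'\|$. Together these bounds give $V'\ge C'e^{-2\gamma't}$ for some $C'>0$. Letting $\gamma'\downarrow\gamma$ proves Eq. (12). ∎

## IV. SUMMARY AND OUTLOOK

I have shown that the non-local entanglement order parameter sought in Ref. [8] exists and is exactly quantized. The results are collected below.

| Walk | Imperfections allowed | Result |
|---|---|---|
| Amplifying, 1D | Disorder, loss and pump errors within (4) | $n=m\ell+\nu$ after finitely many steps |
| Amplifying, 2D | The same | $n=m\lvert\Omega\rvert+\mathrm{Ch}$ after finitely many steps |
| Uniform split-step | Loss and thermal noise within (13) | $n=\ell+\nu$ above $G_c=1/\eta$ |
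| Uniform split-step | None | $\mathcal E(t)\sim2\gamma t\,(\ell+\nu)$ |
| Random split-step | Ergodic gains, no gap required | $\ell+\nu$ eigenvalues tend to zero |

These results have definite limits. The pumps are classical and undepleted, so the dynamics is Gaussian and does not simulate interactions. Pump errors are treated one realization at a time, and averaging over an unrecorded pump phase is not covered. The simplest walk of Ref. [8], $TR(\chi)$, has trace $2\cosh\chi\cos k$ and always retains unamplified momenta. It has to be replaced by a step such as (10) or (11). Theorem 4 assumes no loss and gives no rate of convergence.

Two extensions remain open. One is a two-dimensional version of Theorem 4, in which the Chern number is protected only by localization. The other is the fate of the count under pump depletion, where the amplifiers do induce interactions between photons.
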